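\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.17in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{mythm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}{Problem}
\newtheorem*{conventions*}{Conventions}
\numberwithin{equation}{subsection}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cA}{\mathcal A}
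\newcommand{\cM}{\mathcal M}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\TCn}{\mathsf{TC}^{(n)}}
\newcommand{\ku}{\mathsf{ku}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\ot}{\otimes}
\newcommand{\w}{\widetilde}
\newcommand{\xra}{\xrightarrow}
\newcommand{\xla}{\xleftarrow}

\begin{document}

\title{Telescopic complexity of higher topological cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlsson, Douglas, and Dundas conjectured that, under suitable finiteness hypotheses, higher topological cyclic homology $\TCn$ raises telescopic complexity by $n$.
We show that this fails for every $n\geq 2$ and at every prime $p$, already for a ring of cyclotomic integers.
More generally, $\TCn(A)$ has infinite telescopic complexity whenever the commutative ring $A$ has a unit whose differential is nonzero at a point of characteristic $p$.
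The same holds for connective complex $K$-theory when $n$ is even and $p$ is odd.
The proof uses the invariance of the fundamental class of a torus under pullback along isogenies to map an Eilenberg--MacLane space into $\TCn(A)$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

We begin with a summary of our results.
They concern \bit{higher topological cyclic homology} $\TCn$, which is assembled from $n$-fold iterated topological Hochschild homology using the isogenies of the $n$-torus~\cite{BCD,CDD}.
Definitions and full statements follow.

\begin{itemize}
\item[]
{\bf Theorem~\ref{thmX}.}
Let $n\geq 2$.
If a commutative ring $A$ has a unit whose differential is nonzero at a point of characteristic $p$, then $\TCn(A)$ has infinite \bit{telescopic complexity} at $p$.
\\

\item[]
{\bf Corollary~\ref{cor.rings}.}
This applies to $\ZZ[\zeta_{2p}]$, to $\FF_p[t^{\pm1}]$, and to the ring of integers of each ramified finite extension of $\QQ_p$.
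These rings are therefore counterexamples to the red-shift conjecture of~\cite{CDD}.
\\

\item[]
{\bf Theorem~\ref{thmY}.}
For $p$ odd and $n\geq2$ even, $\TCn(\ku)$ has infinite telescopic complexity at $p$.
\\
\end{itemize}
We now recall the conjecture, and state these results precisely.

\begin{conventions*}
{\small
\begin{itemize}
\item[~]
\item
A prime $p$ is fixed throughout.
Cohomology has coefficients in $\FF_p$ unless others are displayed, and $\cA$ denotes the mod $p$ Steenrod algebra.
\item
Limits and colimits of spaces and spectra are homotopy limits and colimits.
The smash product is written $\ot$.
A spectrum is \bit{bounded above} if its homotopy groups vanish in all large degrees.
\item
A \bit{commutative ring spectrum} is an $\mathcal E_\infty$-ring.
We identify an ordinary commutative ring with its Eilenberg--MacLane spectrum.
\item
For a simplicial abelian group $\Pi$, we write $\Sph[\Pi]:=\Sigma^\infty_+\Pi$ for its spherical group ring, and $k[\Pi]:=k\ot\Sph[\Pi]$ for its group ring over a field $k$.
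We model $K(\ZZ,m)$ by a simplicial abelian group.
\end{itemize}
}
\end{conventions*}

\subsection{Red-shift for higher topological cyclic homology}

Telescopic complexity was introduced by Baas--Dundas--Rognes (see \S6 of~\cite{BDR}).
If a spectrum $R$ has telescopic complexity $h<\infty$, then a $v_h$-self-map of a finite $p$-local spectrum $F$ of type $h$ acts bijectively on $\pi_\ast(F\ot R)$ in all large degrees.
Taking the cofiber of this self-map gives the only consequence of the definition that we use:
\begin{equation}
\label{e.fin}
V\ot R \text{ is bounded above for some nonzero finite $p$-local spectrum } V~.
\end{equation}
One may replace $V$ by $V/p$, so condition~(\ref{e.fin}) is unaffected by $p$-completing $R$.

The red-shift philosophy of Ausoni--Rognes~\cite{AR} predicts that algebraic $K$-theory and topological cyclic homology raise telescopic complexity by one.
Brun--Carlsson--Dundas~\cite{BCD} and Carlsson--Douglas--Dundas~\cite{CDD} proposed $\TCn$ as a computable counterpart of $n$-fold iterated $K$-theory.
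The introduction of~\cite{CDD} conjectures that, under appropriate finiteness conditions, $\TCn$ carries commutative ring spectra of telescopic complexity $h$ to ones of telescopic complexity $h+n$.
Our results show that, for some of the most familiar rings, the complexity is not even finite.

\begin{definition}
Let $A$ be a commutative ring spectrum, and let $m\geq 0$.
A \bit{strict unit of degree $m$} in $A$ is a map of commutative ring spectra $\Sph[K(\ZZ,m)]\to A$.
\end{definition}

A strict unit of degree $0$ has an underlying unit $t\in\pi_0A$.
In an ordinary commutative ring, every unit arises in this way.

\begin{mythm}{X}
\label{thmX}
Let $n\geq 2$.
Let $A$ be a connective commutative ring spectrum with a strict unit of degree $0$, whose underlying unit is $t\in \pi_0A$.
Suppose there is a field $k$ of characteristic $p$ and a ring homomorphism
\[
\pi_0A\longrightarrow k[x]/(x^2)~,\qquad t\longmapsto c+c'x~,\qquad\text{with } c'\neq 0~.
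\]
Then, for each nonzero finite $p$-local spectrum $V$, the spectrum $V\ot\TCn(A)$ has nonzero homotopy groups in arbitrarily large degrees.
In particular, $\TCn(A)$ has infinite telescopic complexity.
\end{mythm}

\begin{cor}
\label{cor.rings}
For $n\geq2$, the spectrum $\TCn(A)$ has infinite telescopic complexity in each of the following cases.
\begin{enumerate}
\item
$A=\ZZ[\zeta_{2p}]$, where $\zeta_{2p}$ is a primitive $2p$-th root of unity.
\item
$A=\FF_p[t^{\pm1}]$ or $A=\ZZ[t^{\pm1}]$.
\item
$A$ is a local ring with residue field $k$ of characteristic $p$, and $\Omega^1_{A/\ZZ}\ot_Ak\neq0$.
This includes $\FF_p[[t]]$, each imperfect field of characteristic $p$, and the ring of integers of each ramified finite extension of $\QQ_p$.
\end{enumerate}
\end{cor}

The failure persists one chromatic level higher.

\begin{mythm}{Y}
\label{thmY}
Let $p$ be odd, and let $n\geq2$ be even.
For each nonzero finite $p$-local spectrum $V$, the spectrum $V\ot\TCn(\ku)$ has nonzero homotopy groups in arbitrarily large degrees.
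In particular, $\TCn(\ku)$ has infinite telescopic complexity.
\end{mythm}

\begin{remark}
The finiteness conditions in the conjecture are left unspecified.
We refute every version of it whose hypotheses admit one of the rings above.
The ring $\ZZ[\zeta_{2p}]$ is regular, and it is finite and free over $\ZZ$.
Moreover, ordinary topological cyclic homology has the predicted behavior on rings of these kinds.
See~\cite{Hes} for smooth $\FF_p$-algebras, \cite{HM} for rings of integers in $p$-adic fields with $p$ odd, and~\cite{Aus} for $\ku$ with $p\geq5$.
\end{remark}

\begin{remark}
Let $R=\TCn(A)$ be as in either theorem.
Then no analogue of the Lichtenbaum--Quillen conjecture holds for $R$: there is no $h$ for which the fiber of the finite localization $R_{(p)}\to L_h^fR$ is bounded above.
Otherwise, smashing with a finite spectrum of type $h+1$ would give~(\ref{e.fin}).
\end{remark}

\subsection{Remarks on the method, and on earlier work}

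Both theorems are deduced from the following criterion, which is proved in Appendix~\ref{sec.A}.

\begin{prop}
\label{prop.crit}
Let $R$ be a spectrum.
Let $W$ be a space whose cohomology is finite-dimensional in each degree, and let $f\colon\Sigma^\infty_+W\to R$ be a map.
Suppose the image of $f^\ast\colon H^\ast(R)\to H^\ast(W)$ contains all positive powers of a non-nilpotent homogeneous class of positive degree.
Then $R$ does not satisfy~(\ref{e.fin}).
\end{prop}

The link between condition~(\ref{e.fin}) and finite presentation over the Steenrod algebra is due to Mahowald--Rezk~\cite{MR}.
Lemma~\ref{lem.gen} adapts their argument to spectra that need not be of finite type.

To apply the criterion, we need a map into $\TCn(A)$.
A strict unit of degree $m$ maps $K(\ZZ,m+n)$ into the $n$-fold iterated topological Hochschild homology of $A$, by way of the fundamental class of the torus.
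Pullback along an isogeny preserves that class up to a $p$-adic unit.
On the space $W=K(\ZZ/p,m+n-1)$, which maps to $K(\ZZ,m+n)$ by the Bockstein, these units act through a group of order prime to $p$.
Summing over that group produces a map $\Sigma^\infty_+W\to\TCn(A)$.
This is carried out in \S\ref{sec.1}.
In \S\ref{sec.2} we compute enough of its effect on cohomology, by collapsing the torus onto a sphere.

For $n=1$, maps of this kind are classical; see~\cite{BHM} and~\cite{Sch}.
The map from $K(\ZZ,3)$ to the $K$-theory of $\ku$ appears in~\cite{BDR} and~\cite{Aus}, and its analogues for iterated $K$-theory are studied by Lind--Sati--Westerland~\cite{LSW}.
The closest earlier results on the conjecture point in the positive direction.
Veen~\cite{Veen} detects $v_{n-1}$ in the torus homotopy fixed points of $n$-fold iterated topological Hochschild homology of $\FF_p$, for $n\leq p$ and $p\geq5$.
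For a single application of $K$-theory, Hahn--Wilson~\cite{HW} prove red-shift in its Lichtenbaum--Quillen form for $\mathsf{BP}\langle h\rangle$.

\begin{remark}
A weaker form of red-shift asks only which Morava $K$-theories vanish on $\TCn(A)$.
Our results do not bear on that question.
They also say nothing about $\FF_p$ or $\ZZ$, which have no unit with nonzero differential.
\end{remark}

\begin{problem}
Determine for which $n$ the spectra $\TCn(\FF_p)$ and $\TCn(\ZZ)$ have finite telescopic complexity.
\end{problem}

\section{Isogenies of tori and strict units}
\label{sec.1}

\subsection{Isogenies and transfers}

Let $\mathcal O$ be $\ZZ_p$ or $\ZZ$, and regard $\Gamma:=\mathcal O^n$ as a discrete group.
The $p$-adic choice is the one made in~\cite{CDD}, and our arguments apply equally to both.
The \bit{isogeny monoid} is
\[
\cM~:=~\bigl\{\alpha\in \mathsf{Mat}_{n\times n}(\mathcal O)\mid \alpha\text{ is invertible on }\Gamma[1/p]\bigr\}~.
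\]
Let $E\Gamma[1/p]$ be the standard contractible simplicial abelian group whose group of $q$-simplices is $\Gamma[1/p]^{q+1}$.
It contains $\Gamma$ diagonally.
We model the \bit{torus} by the quotient
\[
X~:=~E\Gamma[1/p]\big/\Gamma~\simeq~K(\Gamma,1)~.
\]
Each $\alpha\in\cM$ acts on $X$ by a surjective homomorphism.
Its kernel is the constant subgroup $L_\alpha:=\alpha^{-1}(\Gamma)/\Gamma$, which has order $p^{v(\alpha)}$, where $v(\alpha)$ is the $p$-adic valuation of $\det\alpha$.
Besides these facts, we use only the following about the model $X$.

\begin{observation}
\label{obs.hom}
Let $j\geq1$.
The group $\Gamma/\ZZ^n$ is uniquely $p$-divisible, so the pointed map $\TT^n=K(\ZZ^n,1)\to X$ is an isomorphism on homology with coefficients in $\ZZ/p^j$.
Thus $H^\ast(X;\ZZ/p^j)$ is the exterior algebra on $\mathsf{Hom}(\Gamma,\ZZ/p^j)$.
It follows that $\alpha_\ast$ acts on $H_n(X;\ZZ/p^j)\cong\ZZ/p^j$ as multiplication by $\det\alpha$.
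\end{observation}

The \bit{transfer} along $\alpha\in\cM$ is the map of simplicial abelian groups
\[
\alpha^!\colon\ZZ[X]\longrightarrow\ZZ[X]~,\qquad [x]\longmapsto\sum_{\alpha(y)=x}[y]~,
\]
where $\ZZ[X]$ is the free simplicial abelian group on $X$.
Since $(\gamma\alpha)^!=\alpha^!\gamma^!$, the transfers define an action of $\cM^{\sf op}$ on $\ZZ[X]$.
This action preserves the kernel $\w\ZZ[X]$ of the augmentation $\ZZ[X]\to\ZZ$.

\begin{lemma}
\label{lem.chi}
The action of $\cM^{\sf op}$ on $H_n(X;\FF_p)\cong\FF_p$ by transfers is through a homomorphism
\[
\chi\colon\cM^{\sf op}\longrightarrow\FF_p^\times~.
\]
\end{lemma}

\begin{proof}
Let $\alpha\in\cM$, and choose $j>v(\alpha)$.
Say $\alpha^!$ acts on $H_n(X;\ZZ/p^j)$ as multiplication by $s$.
The composite $\alpha_\ast\alpha^!$ is multiplication by $|L_\alpha|$.
So Observation~\ref{obs.hom} gives $s\det\alpha\equiv p^{v(\alpha)}$ modulo $p^j$, and therefore $s$ is a unit.
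The reduction map $H_n(X;\ZZ/p^j)\to H_n(X;\FF_p)$ is surjective and commutes with $\alpha^!$.
Hence $\alpha^!$ is invertible on $H_n(X;\FF_p)$.
\end{proof}

\subsection{Higher topological cyclic homology}

We recall the construction of~\cite{BCD} and~\cite{CDD}; see~\cite{BDS} for an account in orthogonal spectra.

Let $A$ be a connective commutative ring spectrum.
The \bit{Loday construction} $\Lambda_XA$ is given in simplicial degree $q$ by the smash power of $A$ indexed by the set $X_q$.
Its underlying commutative ring spectrum is the tensor of $A$ with the space $X$.
Each finite subgroup $L\subset X$ acts freely on $X$, and there is a genuine fixed point spectrum $(\Lambda_XA)^L$.
The diagonal identifies $\Lambda_{X/L}A$ with the geometric $L$-fixed points of $\Lambda_XA$.

Put $T^\alpha(A):=(\Lambda_XA)^{L_\alpha}$.
For $\gamma,\alpha,\delta\in\cM$ there are two natural maps.
\begin{itemize}
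\item
The \bit{Frobenius} $F^\gamma\colon T^{\gamma\alpha}(A)\to T^\alpha(A)$ is the inclusion of fixed points for $L_\alpha\subset L_{\gamma\alpha}$.
\item
The \bit{restriction} $R_\delta\colon T^{\alpha\delta}(A)\to T^\alpha(A)$ is passage to geometric $L_\delta$-fixed points, followed by the inverse of the diagonal, and then by the isomorphism $\delta\colon X/L_\delta\cong X$.
\end{itemize}
The \bit{twisted arrow category} $\mathsf{Tw}(\cM)$ has the elements of $\cM$ as objects, and a morphism $\gamma\alpha\delta\to\alpha$ for each $\alpha$ and each pair $(\gamma,\delta)$.
The maps $F^\gamma R_\delta$ make $\alpha\mapsto T^\alpha(A)$ a functor on this category.

\begin{definition}[\cite{BCD,CDD}]
The \bit{higher topological cyclic homology} of $A$ is
\[
\TCn(A)~:=~\lim_{\alpha\in\mathsf{Tw}(\cM)}T^\alpha(A)~.
\]
We write $\pr\colon\TCn(A)\to\Lambda_XA$ for the projection to the term indexed by $\alpha=1$.
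\end{definition}

Our proofs are unchanged if $\cM$ is replaced by a submonoid.

\subsection{Spherical group rings}

\begin{notation}
For a simplicial abelian group $\Pi$ and a simplicial set $Z$, put
\[
\Pi[Z]:=\Pi\ot_\ZZ\ZZ[Z]
\qquad\text{and}\qquad
\w\Pi[Z]:=\Pi\ot_\ZZ\w\ZZ[Z]~.
\]
\end{notation}

The transfers give an action of $\cM^{\sf op}$ on $\Pi[X]$, which preserves $\w\Pi[X]$.
A smash power of a suspension spectrum is the equivariant suspension spectrum of the corresponding Cartesian power.
So there is an identification
\[
\Lambda_X\Sph[\Pi]~\simeq~\Sigma^\infty_+\Pi[X]~,
\]
which is equivariant for the finite subgroups of $X$.
Under it, the diagonal is induced by the diagonal of spaces $\Pi[X/L]\cong\Pi[X]^L$.

\begin{lemma}
\label{lem.group}
The forgetful map from the homotopy fixed points of the transfer action factors as
\[
\bigl(\Sigma^\infty_+\Pi[X]\bigr)^{h\cM^{\sf op}}
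\longrightarrow
\TCn\bigl(\Sph[\Pi]\bigr)
\xra{~\pr~}
\Sigma^\infty_+\Pi[X]~.
\]
\end{lemma}

\begin{proof}
For an $L$-space $Z$, there is a natural map $\Sigma^\infty_+(Z^L)\to(\Sigma^\infty_+Z)^L$.
It is compatible with inclusions of fixed points and with passage to geometric fixed points.
Hence the maps
\[
\Sigma^\infty_+\bigl(\Pi[X]^{L_\alpha}\bigr)\longrightarrow T^\alpha\bigl(\Sph[\Pi]\bigr)
\]
form a natural transformation of functors on $\mathsf{Tw}(\cM)$.
On the source, $F^\gamma$ is induced by the inclusion $\Pi[X]^{L_{\gamma\alpha}}\subset\Pi[X]^{L_\alpha}$.
The map $R_\delta$ is induced by the inverse of the isomorphism $\delta^!\colon\Pi[X]^{L_\alpha}\to\Pi[X]^{L_{\alpha\delta}}$.

For each $\alpha$, the transfer is an isomorphism $\alpha^!\colon\Pi[X]\to\Pi[X]^{L_\alpha}$.
For a simplex $z$ of $\Pi[X]$ we have
\[
F^\gamma R_\delta\bigl((\gamma\alpha\delta)^!z\bigr)
~=~
F^\gamma R_\delta\bigl(\delta^!\alpha^!\gamma^!z\bigr)
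~=~
\alpha^!\bigl(\gamma^!z\bigr)~.
\]
So the source diagram is isomorphic to the pullback of the transfer action along the functor from $\mathsf{Tw}(\cM)$ to the one-object category $\cM^{\sf op}$ that sends $(\gamma,\delta)$ to $\gamma$.
Taking limits gives the first map in the statement.
Evaluating at $\alpha=1$ identifies the composite.
\end{proof}

\subsection{The fundamental class}
\label{sec.fund}

Fix $m\geq0$ such that $d:=m+n\geq2$, and put $\Pi:=K(\ZZ,m)$.
For a connected simplicial set $Z$, define
\[
W(Z)~:=~\tau_{\geq d-1}\,\mathsf{fib}\bigl(\w\Pi[Z]\xra{~p~}\w\Pi[Z]\bigr)~,
\]
where $\tau_{\geq d-1}$ denotes the $(d-2)$-connected cover.
This pointed space has a natural map to $\w\Pi[Z]$, and
\[
\pi_iW(Z)~\cong~H_{i+1-m}(Z;\FF_p)\qquad\text{for } i\geq d-1~.
\]

\begin{observation}
\label{obs.W}
Let $\TT^n\to S^n$ be the collapse onto the top cell.
By Observation~\ref{obs.hom}, the maps
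\[
W(X)\longleftarrow W(\TT^n)\longrightarrow W(S^n)
\]
are equivalences.
We write $W\simeq K(\ZZ/p,d-1)$ for their common value.
The map
\[
b\colon W\simeq W(S^n)\longrightarrow\w\Pi[S^n]\simeq K(\ZZ,d)
\]
is the fiber of multiplication by $p$, which is the integral Bockstein.
So we may choose the fundamental classes $\iota\in H^d(K(\ZZ,d))$ and $\kappa\in H^{d-1}(W)$ such that $b^\ast\iota=\beta\kappa$.
\end{observation}

The group $\FF_p^\times$ acts on $W$ by scalars.
A strict unit $\Sph[\Pi]\to A$ of degree $m$ determines a map
\[
\lambda\colon\Sigma^\infty_+W\longrightarrow\Sigma^\infty_+\Pi[X]\simeq\Lambda_X\Sph[\Pi]\longrightarrow\Lambda_XA~.
\]

\begin{prop}
\label{prop.f}
Let $A$ be a connective commutative ring spectrum with a strict unit of degree $m$.
There is a map of spectra $f\colon\Sigma^\infty_+W\to\TCn(A)$ such that
\[
\pr\circ f~\simeq~\sum_{a\in\FF_p^\times}\lambda\circ\Sigma^\infty_+a~.
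\]
\end{prop}

\begin{proof}
The space $W(X)$ is a functor of the simplicial abelian group $\w\Pi[X]$.
So $\cM^{\sf op}$ acts on it by pointed maps, and the map $W(X)\to\Pi[X]$ is equivariant.
The space of pointed self-maps of $K(\ZZ/p,d-1)$ is homotopy discrete, with set of components $\mathsf{End}(\ZZ/p)$.
By Lemma~\ref{lem.chi}, the action is therefore coherently equivalent to the pullback along $\chi$ of the scalar action of $\FF_p^\times$.

Define $f$ as the composite
\[
\Sigma^\infty_+W
\longrightarrow
(\Sigma^\infty_+W)^{h\FF_p^\times}
\xra{~\chi^\ast~}
(\Sigma^\infty_+W)^{h\cM^{\sf op}}
\longrightarrow
(\Sigma^\infty_+\Pi[X])^{h\cM^{\sf op}}
\longrightarrow
\TCn(A)~.
\]
The last map is that of Lemma~\ref{lem.group}, followed by the map induced by the strict unit.
The first map is the additive transfer for the finite group $\FF_p^\times$.
Its composite with the forgetful map to $\Sigma^\infty_+W$ is $\sum_a\Sigma^\infty_+a$.
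The formula for $\pr\circ f$ now follows from Lemma~\ref{lem.group}.
\end{proof}

\section{Infinite telescopic complexity}
\label{sec.2}

We keep the notation of \S\ref{sec.fund}, and fix a field $k$ of characteristic $p$.

\subsection{Comparison with the sphere}

For a commutative $k$-algebra spectrum $B$ and a space $Z$, write $\Lambda^k_ZB$ for their tensor in commutative $k$-algebra spectra.
If $B$ is augmented, write $\Sigma B:=k\ot_Bk$ for its suspension among augmented commutative $k$-algebra spectra.
The iterated suspension is then $\Sigma^nB\simeq k\ot_B\Lambda^k_{S^n}B$.

\begin{lemma}
\label{lem.equiv}
For each commutative $k$-algebra spectrum $B$, the map $\Lambda^k_{\TT^n}B\to\Lambda^k_XB$ is an equivalence.
\end{lemma}

\begin{proof}
Both sides preserve geometric realizations in $B$, and each $B$ is a geometric realization of free algebras.
So we may assume that $B=\Sym_k(N)$ is free on a $k$-module spectrum $N$.
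In this case $\Lambda^k_ZB\simeq\Sym_k(\Sigma^\infty_+Z\ot N)$, naturally in $Z$.
The claim follows from Observation~\ref{obs.hom}.
\end{proof}

Let $A$ be a connective commutative ring spectrum equipped with a map $A\to k$.
Then $k\ot A$ is an augmented $k$-algebra, and we put
\[
Y(A)~:=~\Sigma^n(k\ot A)~.
\]
Lemma~\ref{lem.equiv} and the collapse $\TT^n\to S^n$ supply a map, natural in $A$ over $k$:
\[
q\colon
\Lambda_XA\longrightarrow\Lambda^k_X(k\ot A)\xla{~\simeq~}\Lambda^k_{\TT^n}(k\ot A)\longrightarrow\Lambda^k_{S^n}(k\ot A)\longrightarrow Y(A)~.
\]

\begin{observation}
\label{obs.q}
Let $u\colon\Sph[\Pi]\to A$ be a strict unit, and regard $\Sph[\Pi]$ as lying over $k$ through $u$.
The base point splits $\Pi[S^n]$ as $\Pi\times\w\Pi[S^n]$.
Whatever the augmentation of $k[\Pi]$, this gives
\[
Y\bigl(\Sph[\Pi]\bigr)~\simeq~k\bigl[\w\Pi[S^n]\bigr]~\simeq~k[K(\ZZ,d)]~.
\]
By Observation~\ref{obs.W} and the naturality of $q$, the map $q\circ\lambda$ is the composite
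\[
\Sigma^\infty_+W\xra{~b~}\Sigma^\infty_+K(\ZZ,d)\xra{~\rm unit~}k[K(\ZZ,d)]\xra{~Y(u)~}Y(A)~.
\]
\end{observation}

Say that a class in $H^\ast(K(\ZZ,d))$ \bit{extends over $Y(A)$} if it is pulled back from a cohomology class of the spectrum $Y(A)$ along the last two maps of this composite.

\begin{notation}
\label{not.z}
Define $z\in H^\ast(K(\ZZ,d))$ by
\[
z~:=~
\begin{cases}
\iota & \text{if $p=2$ or $d$ is even},\\
\beta P^1\iota & \text{if $p$ and $d$ are both odd}.
\end{cases}
\]
\end{notation}

\begin{prop}
\label{prop.main}
Let $A$ be a connective commutative ring spectrum with a map $A\to k$ and a strict unit of degree $m$, where $d=m+n\geq2$.
If every positive power of $z$ extends over $Y(A)$, then $\TCn(A)$ does not satisfy~(\ref{e.fin}).
\end{prop}

\begin{proof}
The class $b^\ast z\in H^\ast(W)$ is $\beta\kappa$ in the first case of Notation~\ref{not.z}, and $\beta P^1\beta\kappa$ in the second.
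We claim that it is not nilpotent, using the description of $H^\ast(W)$ by Serre~\cite{Serre} and Cartan~\cite{Cartan}.
For $p=2$, the ring $H^\ast(W)$ is polynomial and $\beta\kappa\neq0$.
For $p$ odd, the ring $H^\ast(W)$ is free graded-commutative, and $b^\ast z$ is one of its generators of even degree.
(In the second case, this uses $d-1\geq2$.)
This proves the claim.
The same description shows that $H^\ast(W)$ is finite-dimensional in each degree.

The class $b^\ast z$ is a Steenrod operation applied to $\kappa$, so each $a\in\FF_p^\times$ multiplies it by $a$.
Hence the non-nilpotent class
\[
y~:=~(b^\ast z)^{p-1}
\]
is invariant under $\FF_p^\times$.

Let $j\geq1$.
By the hypothesis and Observation~\ref{obs.q}, there is a class $\eta_j\in H^\ast(Y(A))$ with $\lambda^\ast q^\ast\eta_j=y^j$.
For the map $f$ of Proposition~\ref{prop.f}, we obtain
\[
f^\ast\bigl(\pr^\ast q^\ast\eta_j\bigr)~=~\sum_{a\in\FF_p^\times}a^\ast(y^j)~=~-y^j~.
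\]
So the image of $f^\ast$ contains every positive power of $y$, and Proposition~\ref{prop.crit} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thmX} and Corollary~\ref{cor.rings}}

\begin{lemma}
\label{lem.retract}
Let $c,c'\in k^\times$.
Augment $k[t^{\pm1}]$ by $t\mapsto c$, and augment $k[x]/(x^2)$ by $x\mapsto0$.
For each $n\geq1$, the map
\[
\Sigma^nk[t^{\pm1}]\longrightarrow\Sigma^n\bigl(k[x]/(x^2)\bigr)
\]
induced by $t\mapsto c+c'x$ admits a retraction.
\end{lemma}

\begin{proof}
It suffices to treat $n=1$.
We work in the $\infty$-category of augmented simplicial commutative $k$-algebras.
This is permissible because the forgetful functor to commutative $k$-algebra spectra preserves pushouts: on both sides they are derived tensor products.

The map $k[x]\to k[t^{\pm1}]$ given by $x\mapsto(t-c)/c'$ is a localization at an element of nonzero augmentation.
It therefore induces an equivalence $\Sigma k[x]\simeq\Sigma k[t^{\pm1}]$.
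So we must retract the suspension of the quotient map $k[x]\to k[x]/(x^2)$.

Since $x^2$ is not a zero-divisor, this quotient is the cofiber of the map $k[w]\to k[x]$ given by $w\mapsto x^2$.
Suspending gives a cofiber sequence
\[
\Sigma k[w]\xra{~g~}\Sigma k[x]\longrightarrow\Sigma\bigl(k[x]/(x^2)\bigr)~.
\]
The algebra $\Sigma k[w]$ is free on one class of degree $1$.
The map $g$ carries this class to the class of $x^2$ in
\[
\pi_1\Sigma k[x]~=~\mathsf{Tor}_1^{k[x]}(k,k)~=~(x)/(x^2)~,
\]
which is zero.
Thus $g$ is null, and the identity of $\Sigma k[x]$ extends over the cofiber of $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmX}]
Here $m=0$ and $d=n$.
Since $t$ is a unit, $c\neq0$.
Regard $A$ as lying over $k$ through the maps $A\to\pi_0A\to k[x]/(x^2)\to k$.
We obtain maps of augmented $k$-algebras
\[
k[t^{\pm1}]~\simeq~k\ot\Sph[\ZZ]\longrightarrow k\ot A\longrightarrow k[x]/(x^2)~,
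\]
whose composite is the one in Lemma~\ref{lem.retract}.
By that lemma, the map $Y(u)\colon k[K(\ZZ,n)]\to Y(A)$ admits a retraction.

Every class in $H^\ast(K(\ZZ,n))$ extends over $\FF_p[K(\ZZ,n)]$ by $\FF_p$-linearity.
Choosing an $\FF_p$-linear retraction $k\to\FF_p$, we extend it over $k[K(\ZZ,n)]$, and hence over $Y(A)$.
Proposition~\ref{prop.main} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.rings}]
In each case we check the hypothesis of Theorem~\ref{thmX}.

(1)
For $p$ odd, $\ZZ[\zeta_{2p}]=\ZZ[\zeta_p]$, and the $p$-th cyclotomic polynomial is $(t-1)^{p-1}$ modulo $p$.
So $\zeta_p\mapsto1+x$ defines a homomorphism to $\FF_p[x]/(x^2)$.
For $p=2$, the assignment $\zeta_4\mapsto1+x$ does so.

(2)
Send $t$ to $1+x$.

(3)
By hypothesis there is a nonzero derivation $\partial\colon A\to k$.
A local ring is additively generated by its units, so $\partial t\neq0$ for some unit $t$.
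Use the homomorphism $a\mapsto\bar a+(\partial a)x$, where $\bar a\in k$ is the residue class of $a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmY}}

Take $k=\FF_p$ and $m=2$.
Then $d=n+2$ is even, and $z=\iota$.
Regard $\ku$ as lying over $\FF_p$ through $\ku\to\ZZ\to\FF_p$.
The inclusion of line bundles among vector bundles is a map of commutative ring spectra
\[
u\colon\Sph[K(\ZZ,2)]\longrightarrow\ku~,
\]
which carries the class of $\mathbb{CP}^1$ to a Bott class.

The $p$-localization of $\ku$ is $\bigoplus_{i=0}^{p-2}\Sigma^{2i}\ell$, where $\ell$ is the Adams summand.
The mod $p$ homology of $\ell$ vanishes in positive degrees less than $2p-2$.
As $p$ is odd, it follows that $H_1(\ku;\FF_p)=0$, and that $H_2(\ku;\FF_p)\cong\FF_p$ is generated by the Bott class.
Therefore
\[
\FF_p[K(\ZZ,2)]\longrightarrow\FF_p\ot\ku
\]
is a map of augmented algebras with $2$-connective augmentation ideals, and it is an isomorphism on $\pi_2$.

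Suppose the augmentation ideal of an augmented algebra $B$ is $e$-connective, with $e\geq1$.
The bar spectral sequence shows that the augmentation ideal of $\Sigma B$ is $(e+1)$-connective, and that $\pi_{e+1}\Sigma B\cong\pi_eB$ naturally.
Applying this $n$ times, we find that
\begin{equation}
\label{e.ku}
Y(u)_\ast\colon H_\ast\bigl(K(\ZZ,d);\FF_p\bigr)\longrightarrow\pi_\ast Y(\ku)
\end{equation}
is an isomorphism in degree $d$.

The pinch map $S^n\to S^n\vee S^n$ and the K\"unneth isomorphism make $\pi_\ast\Sigma^nB$ a coalgebra, naturally in $B$.
So~(\ref{e.ku}) is a map of coalgebras.
On its source this is the usual coproduct, because the pinch map induces the diagonal of $\w\Pi[S^n]$, up to homotopy.
The graded dual of~(\ref{e.ku}) is thus a map of algebras to $H^\ast(K(\ZZ,d))$ whose image contains $\iota$.
Its image then contains every power of $\iota$.

Since $Y(\ku)$ is an $\FF_p$-module spectrum, each linear functional on $\pi_iY(\ku)$ is induced by an $\FF_p$-module map from $Y(\ku)$ to the $i$-fold shift of $\FF_p$.
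Hence every positive power of $\iota$ extends over $Y(\ku)$.
Theorem~\ref{thmY} follows from Proposition~\ref{prop.main}.
\qed

\appendix

\section{Some facts about modules over the Steenrod algebra}
\label{sec.A}

This appendix proves Proposition~\ref{prop.crit}.

\subsection{Generation in bounded degrees}

The algebra $\cA$ is the increasing union of finite-dimensional sub-Hopf algebras $\cA(r)$, and it is free as a module over each of them~\cite{Mar}.

Call a graded module \bit{bounded} if it is nonzero in only finitely many degrees; it need not be finite-dimensional.
Call an $\cA$-module \bit{boundedly presented} if it is the cokernel of a map between free modules, each of which has a basis lying in finitely many degrees.

\begin{lemma}
\label{lem.closed}
Boundedly presented $\cA$-modules are closed under kernels, cokernels, and extensions.
\end{lemma}

\begin{proof}
Closure under extensions is the horseshoe lemma.

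Next, a module is boundedly presented if and only if it has the form $\cA\ot_{\cA(r)}N$ for some $r$ and some bounded $\cA(r)$-module $N$.
Indeed, the entries of a presentation matrix as above have bounded degree, so they all lie in one $\cA(r)$.
Conversely, $\cA(r)$ is finite-dimensional, so a bounded $\cA(r)$-module has generators and relations in finitely many degrees.

Consider a map $g\colon\cA\ot_{\cA(r)}N\to\cA\ot_{\cA(r)}N'$ with $N$ and $N'$ bounded.
We may use the same $r$ on both sides, after enlarging it.
For $s$ large, the submodule $\cA(s)\ot_{\cA(r)}N'$ agrees with the target in all degrees in which $N$ is nonzero.
So $g$ is induced from a map of bounded $\cA(s)$-modules.
Since $\cA\ot_{\cA(s)}-$ is exact, the kernel and the cokernel of $g$ are boundedly presented.
\end{proof}

\begin{lemma}[compare \S3 of~\cite{MR}]
\label{lem.gen}
If a spectrum $R$ satisfies~(\ref{e.fin}), then $H^\ast(\tau_{\geq0}R)$ is generated as an $\cA$-module by classes in finitely many degrees.
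\end{lemma}

\begin{proof}
Let $V$ be as in~(\ref{e.fin}).
After replacing it by $V/p$, we may assume that $V$ is a finite spectrum whose identity map is killed by $p^2$, and that $H^\ast(V)\neq0$.

Both $V\ot R$ and $V\ot\tau_{<0}R$ are bounded above.
So the spectrum $Z:=V\ot\tau_{\geq0}R$ is bounded above as well as below, and its homotopy groups are killed by $p^2$.
Thus $Z$ is built, by finitely many cofiber sequences, from shifts of Eilenberg--MacLane spectra of $\FF_p$-vector spaces.

The Eilenberg--MacLane spectrum of an $\FF_p$-vector space $U$ has cohomology $\cA\ot_{\FF_p}U^\vee$, because $\cA$ is finite-dimensional in each degree.
This module is free on generators in a single degree.
By Lemma~\ref{lem.closed} and the long exact sequences in cohomology, the module
\[
H^\ast(Z)~\cong~H^\ast(V)\ot_{\FF_p}H^\ast(\tau_{\geq0}R)
\]
is boundedly presented.

Finally, a nonzero functional on the lowest nonzero degree of $H^\ast(V)$ is a surjection of $\cA$-modules onto a shift of $\FF_p$.
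So a shift of $H^\ast(\tau_{\geq0}R)$ is a quotient of $H^\ast(Z)$, and the lemma follows.
\end{proof}

\subsection{Growth of unstable modules}

\begin{lemma}
\label{lem.sparse}
Let $W$ be a space, and let $J\subset H^\ast(W)$ be an $\cA$-submodule generated by finitely many classes of degree at most $e$.
Then
\[
\sum_{i\leq N}\dim J^i~=~O\bigl((\log N)^e\bigr)\qquad\text{as } N\to\infty~.
\]
\end{lemma}

\begin{proof}
The algebra $\cA$ is spanned by admissible monomials.
An admissible monomial of excess greater than $e$ annihilates each class of degree at most $e$ in the cohomology of a space.
So it suffices to count the admissible monomials of excess at most $e$ and degree at most $N$.

For $p$ odd, an admissible monomial $\beta^{\epsilon_0}P^{s_1}\beta^{\epsilon_1}P^{s_2}\cdots$ is determined by the numbers $\epsilon_i\in\{0,1\}$ and $r_i:=s_i-ps_{i+1}-\epsilon_i\geq0$.
Its excess and its degree are respectively
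\[
\sum_{i\geq0}\epsilon_i+2\sum_{i\geq1}r_i
\qquad\text{and}\qquad
\sum_{i\geq0}\epsilon_i(2p^i-1)+\sum_{i\geq1}r_i(2p^i-2)~.
\]
For $p=2$, an admissible monomial $\mathsf{Sq}^{s_1}\mathsf{Sq}^{s_2}\cdots$ is determined by the numbers $r_i:=s_i-2s_{i+1}\geq0$.
Its excess is $\sum r_i$, and its degree is $\sum r_i(2^i-1)$.

In both cases, the bound on the degree forces these numbers to vanish outside $O(\log N)$ positions.
The bound on the excess forces their sum to be at most $e$.
This leaves $O((\log N)^e)$ possibilities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.crit}]
Suppose $R$ satisfies~(\ref{e.fin}).
Since $\Sigma^\infty_+W$ is connective, $f$ lifts to a map $f'\colon\Sigma^\infty_+W\to\tau_{\geq0}R$.
Let $J\subset H^\ast(W)$ be the image of $(f')^\ast$.
It contains the image of $f^\ast$.

By Lemma~\ref{lem.gen}, the $\cA$-module $J$ is generated in finitely many degrees.
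It is finite-dimensional in each degree, so it is finitely generated.
By Lemma~\ref{lem.sparse}, the sum $\sum_{i\leq N}\dim J^i$ is bounded by a polynomial in $\log N$.

On the other hand, $J$ contains all positive powers of a non-nilpotent class $y$ of positive degree.
So the same sum is at least $\lfloor N/|y|\rfloor$.
This is a contradiction for large $N$.
\end{proof}

\end{document}
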